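\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\prob}{\stackrel{P}{\longrightarrow}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbg}{{\mathbb G}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\E}{{\rm E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Disappearance of outliers at bounded mean degree]{Disappearance of the outliers of inhomogeneous Erd\H{o}s-R\'enyi random graphs of bounded mean degree}
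\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies the random graph on $\{1,\ldots,N\}$ with independent edges of probabilities $\vep_Nf(i/N,j/N)$, where $f$ is bounded away from zero and infinity and $N\vep_N\to d<\infty$. When $N\vep_N$ diverges fast enough, the eigenfunctions of $f$ are known to be aligned with outlying eigenvectors of the adjacency matrix. We show that for bounded mean degree these eigenvectors do not exist anywhere in the spectrum. For every large fixed $d$, the eigenvectors in any interval that contains $o(N)$ eigenvalues span a space asymptotically orthogonal to every discretized function on $[0,1]$. This holds for the adjacency matrix, the Laplacian and the normalized Laplacian. In particular, in the sparse stochastic block model no simple eigenvalue of these matrices has an eigenvector correlated with the communities, however large $d$ is. For arbitrary $d$, such eigenvectors are excluded except near an explicit countable set of energies. The results follow from a Liouville theorem for square integrable equivariant eigenfunctions on multi-type Poisson Galton-Watson trees.
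\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $A_N$ be the adjacency matrix of the inhomogeneous Erd\H{o}s-R\'enyi random graph, in which the vertices $i$ and $j$ are joined with probability
\[
p_{i,j}=\vep_Nf\left(\frac iN,\frac jN\right).
\]
If $r$ is a normalized eigenfunction of the integral operator $I_f$ with kernel $f$, with eigenvalue $\theta\neq0$, then
\begin{equation}\label{eq.defe}
e=N^{-1/2}\left[r(1/N)\ \ r(2/N)\ \ldots\ r(1)\right]'
\end{equation}
is an approximate eigenvector of $\E(A_N)$ with eigenvalue $N\vep_N\theta$. Spectral methods for networks rest on the expectation that this eigenvector survives in $A_N$.

For dense homogeneous graphs the study of the resulting outlier goes back to F\"uredi and Koml\'os \cite{FK}. Chakrabarty, Chakraborty and Hazra \cite{CCH} considered non-negative definite kernels of finite rank, with $N\vep_N\gg(\log N)^\xi$ for some $\xi>8$. They proved that every simple $\theta$ produces an outlier with Gaussian fluctuations and, for Lipschitz kernels, that its unit eigenvector $v$ satisfies
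\begin{equation}\label{eq.cch}
|e'v|=1+O_p\left((N\vep_N)^{-1}\right).
\end{equation}
By the norm bounds of \cite{KS,BBK1,BBK2}, the alignment $|e'v|\to1$ persists as long as $N\vep_N\gg\sqrt{\log N/\log\log N}$. At that scale the outlier is overtaken by eigenvalues created by vertices of high degree. For homogeneous graphs, Alt, Ducatez and Knowles \cite{ADK} followed it, as a ``stray eigenvalue'', through its entry into the rest of the spectrum.

The present article is about the regime $N\vep_N\to d<\infty$ of Bollob\'as, Janson and Riordan \cite{BJR}. Here the extreme eigenvalues of $A_N$ are governed by the largest degrees, and in the homogeneous case their eigenvectors are known to be localized \cite{KS,BBK1,HM}. This is the usual explanation for the failure of spectral clustering on sparse graphs \cite{KMM}. It led to the use of the non-backtracking matrix \cite{KMM,BLM}, regularized Laplacians \cite{LLV} and the Bethe-Hessian \cite{SKZ,SZ,DM}.

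That explanation concerns only the extreme eigenvectors. It leaves open whether the informative eigenvector is still there, at an eigenvalue close to $d\theta$ in the interior of the spectrum. If it were, one would only have to look at the right index, and \eqref{eq.cch} would suggest an overlap $1-O(1/d)$. On the other hand, it has been argued heuristically that the information carried by a non-isolated eigenvalue spreads over the neighbouring eigenvectors \cite{DCT}. To our knowledge, no earlier result decides between these possibilities.

We prove that the informative eigenvector does not exist. For every large fixed $d$, no group of $o(N)$ consecutive eigenvalues, counted with their full multiplicities, carries a non-vanishing part of $e$. The same is true for the Laplacian and the normalized Laplacian. For the Bethe-Hessian and the regularized Laplacian it is true in the interior of the limiting spectrum. For arbitrary $d$ we obtain the absence of outliers away from a countable set of energies determined by finite trees. Finally, if $N\vep_N\to\infty$ slowly enough, then $|e'v|\to0$ uniformly over all unit eigenvectors $v$ of $A_N$, which is the opposite of \eqref{eq.cch}.

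The problem is one of embedded eigenvalues. An eigenvector correlated with $e$ gives, in the limit, an eigenfunction on a Galton-Watson tree whose value at a vertex is a square integrable function of the tree seen from that vertex. Such a function is not square summable over the tree, so the theory of $\ell^2$ eigenvectors of unimodular trees due to Salez \cite{Salez} does not apply, although our conclusion resembles his. Nor do the results on factors of i.i.d.\ on transitive graphs \cite{HV,BV}, since here the graph is random and informative eigenvectors do occur outside the limiting spectrum. Our starting point is that the response of an eigenfunction to a change on one side of an edge is given by the Green function of the other side. This leads to a formula $\phi=T/(b+S)$ for its value at the root, where $S$ and $T$ are sums over the branches. If $S$ has a smooth component, then $\phi$ can be square integrable only if $T$ vanishes together with $b+S$, and this forces $\phi=0$. Smoothness comes from Li's theorem on the Fourier decay of Furstenberg measures \cite{Li}. That theorem has been applied to the resolvent recursion on Galton-Watson trees in \cite{GW}, in the study of absolutely continuous spectrum. In our setting the moment condition of Li's theorem is not known to hold, and we obtain it through a change of measure given by a multiplicative cascade.

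Section \ref{sec:result} contains the set-up and the results, and Section \ref{sec:eg} discusses examples. Section \ref{sec:est} collects preparatory facts and estimates. The main results are proved in Section \ref{sec:proof}, and the estimates in Section \ref{sec:app}.

\section{The set-up and the results}\label{sec:result}
The following two assumptions are in force unless stated otherwise.

\noindent\textbf{Assumption F.} The function $f:[0,1]^2\to\bbr$ is symmetric, Borel and Riemann integrable, and $0<f_-\le f\le f_+<\infty$ for some constants $f_\pm$.

\noindent\textbf{Assumption E1.} As $N\to\infty$, $N\vep_N\to d\in(0,\infty)$.

No assumption is made on the rank or the sign of $I_f$. Put $\kappa=df$, $\kappa_\pm=df_\pm$ and
\[
\delta_d=\exp\left(1-\kappa_-e^{-f_+/f_-}\right).
\]
Some results need one more condition, which holds for all large $d$ once $f$ is fixed.

\noindent\textbf{Assumption E2.} It holds that $\kappa_->1$ and $4\kappa_+^2\delta_d<1$.

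Let $\bbg_N$ be the graph on $\{1,\ldots,N\}$ in which the pairs $i<j$ are joined independently with probabilities $\vep_Nf(i/N,j/N)$. The \emph{type} of the vertex $i$ is $i/N$. For any graph, $A$ denotes the adjacency matrix and $D$ the diagonal matrix of degrees. We consider the following matrices $M$, each with an open interval $J$:
\begin{align}
\label{eq.fam1}M&=A-\gamma D,\quad0\le\gamma\le1,&J&=\{\lambda:\gamma(\gamma+\lambda)<1\},\\
\label{eq.fam2}M&=(D+\gamma)^{-1/2}A(D+\gamma)^{-1/2},\quad\gamma\ge0,&J&=\{\lambda:(1+\gamma)\lambda^2<1\}.
\end{align}
At an isolated vertex $(D+\gamma)^{-1/2}$ is read as $1$. The matrices $A$, $A-D$ and $D^{-1/2}AD^{-1/2}$ will be called \emph{classical}. For them $J$ is $\bbr$, $(-\infty,0)$ and $(-1,1)$, respectively, so that its closure $\bar J$ contains the whole spectrum.

Fix a bounded, Borel, Riemann integrable $r:[0,1]\to\bbr$, not necessarily an eigenfunction of $I_f$, and define $e$ by \eqref{eq.defe}. For $I\subset\bbr$, let $\Pi_I$ be the projection onto the span of the eigenvectors of $M(\bbg_N)$ with eigenvalues in $I$. The first theorem is the main result.

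\begin{theorem}\label{t.main}
Under Assumptions F., E1.\ and E2., let $M$ be classical and $m_N=o(N)$. Then, as $N\to\infty$,
\[
\sup\left\{\|\Pi_Ie\|:I\text{ is an interval and }\rank\Pi_I\le m_N\right\}\prob0\,.
\]
In particular, $|e'v|\prob0$ uniformly over all unit eigenvectors $v$ whose eigenvalue has multiplicity at most $m_N$. For the other matrices in \eqref{eq.fam1} and \eqref{eq.fam2}, the same holds for intervals contained in a fixed compact subinterval of $J$.
\end{theorem}

\begin{remark}
The condition on the multiplicity cannot be dropped. For example, the restriction of $e$ to the isolated vertices is a null vector of $M$, and its norm does not tend to zero if $\int r^2>0$.
\end{remark}

The next result covers every $d$. Let $\mu_N(I)=\|\Pi_Ie\|^2$. Let $\cE_M$ be the countable set of all eigenvalues of principal submatrices of $M(\tau)$, as $\tau$ ranges over finite trees. It does not depend on $f$, $d$ or $r$.

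\begin{theorem}\label{t.all}
Under Assumptions F.\ and E1., $\mu_N$ converges weakly in probability to a deterministic measure $\mu$, and
\[
\mu(\{\lambda\})=0\,,\ \lambda\in J\setminus\cE_M\,.
\]
If Assumption E2.\ also holds, then $\mu(\{\lambda\})\le\delta_d\|r\|_\infty^2$ for every $\lambda\in J$.
\end{theorem}

\begin{remark}
Thus, for any $d$ and $\delta>0$, a unit eigenvector of $A$ with $|e'v|\ge\delta$ must have its eigenvalue within $o_p(1)$ of a fixed finite set of eigenvalues of finite trees. When Assumption E2.\ fails, we do not exclude that a simple eigenvalue with such an eigenvector converges to one of these points.
\end{remark}

For slowly diverging degrees there are no exceptions at all.

\begin{theorem}\label{t.slow}
Under Assumption F., there exists $\omega_N\to\infty$ such that if $N\vep_N\to\infty$ and $N\vep_N\le\omega_N$, then
\[
\sup\left\{|e'v|:v\text{ is a unit eigenvector of }A(\bbg_N)\right\}\prob0\,.
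\]
\end{theorem}

These results follow from a theorem about the limiting tree, for which more notation is needed. We consider locally finite rooted trees $\tau$ whose vertices have types in $[0,1]$, and write $t_\tau$ for the type of the root. The \emph{branches} $\tau_1,\tau_2,\ldots$ of $\tau$ are the subtrees rooted at the children of the root. Let $\bP_t$ be the law of the multi-type Poisson Galton-Watson tree with root type $t$ and kernel $\kappa$, and let $\bP=\int_0^1\bP_t\,dt$. That is, under $\bP_t$ the branches form a Poisson process with intensity
\[
\Lambda_t(d\tau)=\kappa(t,t_\tau)\,\bP(d\tau)\,.
\]
A function $\phi$ of rooted trees defines a function on the vertices of each tree: $\phi(x)$ is its value at the tree rerooted at $x$. In this way $A$, $D$ and $M$ act on functions of rooted trees. We study the equation
\begin{equation}\label{eq.eigen}
A\phi=(aD+b)\phi\quad\bP\text{-a.s.}\,,
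\end{equation}
for real $\phi\in L^2(\bP)$, mainly when $(a,b)$ belongs to
\[
\cU=\left\{(a,b)\in\bbr^2:|a|\le1,\ a(a+b)<1\right\}.
\]

\begin{defn}
The pair $(a,b)$ is \emph{exceptional} if a principal submatrix of $aD+b-A$ is singular for some finite tree with at least two vertices. The \emph{$2$-components} of a set of vertices are the components obtained by joining its points at distance at most $2$.
\end{defn}

\begin{theorem}\label{t.liouville}
Under Assumption F., let $d>0$ and let $\phi\in L^2(\bP)$ solve \eqref{eq.eigen}.
\begin{enumerate}[(a)]
\item If $(a,b)\in\cU$, then there is a constant $c$ such that a.s.\ all connected components of $\{x:\phi(x)\neq c\}$ are finite.
\item If $(a,b)\in\cU$ is not exceptional, then $\phi=0$ a.s.\ on trees with at least two vertices.
\item Let Assumption E2.\ hold. If $(a,b)\in\cU\cup\{(-1,0)\}$, then $\bP(\phi\neq0)\le\delta_d$ and a.s.\ all $2$-components of $\{x:\phi(x)\neq0\}$ are finite. If $(a,b)=(1,0)$, then $\phi$ equals a deterministic constant on almost every infinite tree.
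\end{enumerate}
\end{theorem}

\begin{remark}
The proofs of Theorems \ref{t.main}--\ref{t.slow} apply without change when $r(i/N)$ is replaced by a bounded local statistic of the vertex $i$, in the class $\cC$ of Section \ref{sec:est}. They give no rate of convergence. They also concern only the inner product, as \eqref{eq.cch} does, and not non-linear functions of an eigenvector such as its signs.
\end{remark}

\section{Examples and special cases}\label{sec:eg}

\subsection*{The homogeneous case}
If $f\equiv1$, then Assumption E2.\ holds for $d\ge24$. Hence, for these $d$, the eigenvectors of all simple eigenvalues of $A$ are asymptotically orthogonal to $N^{-1/2}\one$. The stray eigenvalue of \cite{ADK} has no counterpart at fixed $d$.

\subsection*{Stochastic block model}
Let $r=1$ on $[0,1/2]$ and $r=-1$ on $(1/2,1]$, and let $f(x,y)=1+\theta r(x)r(y)$ with $0<\theta<1$. Then $e$ is the normalized vector of community labels. The non-backtracking matrix detects the communities as soon as $d\theta^2>1$ \cite{BLM}. Theorem \ref{t.main} shows that when $d\theta^2$ is as large as one likes, no simple eigenvalue of a classical matrix has an eigenvector correlated with $e$.

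The order of $m_N$ is optimal. For $M=A$, the measure $\mu$ has mean $d\theta$ and variance $d$, while $N^{-1}\Tr(A^2)\prob d$. By Chebyshev's inequality, in the limit the interval $[d\theta/2,3d\theta/2]$ contains only a fraction $O(1/d)$ of the eigenvalues and has $\mu$-mass $1-O(1/d)$. So the information stays close to $d\theta$, but it is shared by order $N$ eigenvectors.

\subsection*{The Bethe-Hessian}
For $u>1$, the Bethe-Hessian $(u^2-1)-uA+D$ is an affine function of \eqref{eq.fam1} with $\gamma=1/u$, and $J$ corresponds exactly to its positive eigenvalues. Its negative eigenvalues are the ones used to recover communities \cite{SKZ,SZ,DM}. This is why Theorems \ref{t.main} and \ref{t.all} are restricted to $J$.

\section{Estimates}\label{sec:est}
The lemmas of this section are proved in Section \ref{sec:app}. We begin with some standard properties of $\bP$. The Mecke formula for Poisson processes says that for $F\ge0$,
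\begin{equation}\label{eq.mecke}
\bE_t\sum_iF\left(\tau_i;(\tau_j)_{j\neq i}\right)=\int\bE_tF\left(\sigma;(\tau_j)_j\right)\Lambda_t(d\sigma)\,.
\end{equation}
Let $\sigma*\tau$ be the tree obtained by adding $\tau$ to $\sigma$ as a new branch. By \eqref{eq.mecke}, the law of $\sigma*\tau$ under $\bP\otimes\bP$ is equivalent to the restriction of $\bP$ to trees with at least one branch. Likewise, the tree with a uniform root type and $n$ independent branches of law $\bP$ has a bounded density with respect to $\bP$. Since $\kappa$ is symmetric, $\bP$ satisfies the mass transport principle \cite{AL}. In particular, a property that holds a.s.\ at the root holds a.s.\ at every vertex. These facts will be used without further mention.

Let $\cC$ be the class of bounded measurable functions of a rooted graph with types which depend only on a ball of fixed radius around the root and which, for each shape of the ball, are a.e.\ continuous in the types. This class is dense in $L^2(\bP)$. The following is the local convergence of $\bbg_N$; see \cite[Chapter 3]{vdH}.

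\begin{fact}\label{f.local}
For $F\in\cC$, $N^{-1}\sum_{i=1}^NF(\bbg_N,i)\prob\bE F$.
\end{fact}

The sizes of balls have bounded moments of all orders. Hence Fact \ref{f.local} remains true if $F$ is only bounded by a power of the size of a ball.

The next fact is a special case of \cite[Theorem 1.5]{Li}. The group ${\rm SL}_2(\bbr)$ acts on $\bbr\cup\{\infty\}$ by M\"obius maps.

\begin{fact}\label{f.li}
Let $\Gamma$ be a probability measure on ${\rm SL}_2(\bbr)$ whose support generates a Zariski dense subgroup, with $\int\|B\|^p\,\Gamma(dB)<\infty$ for some $p>0$. Let $\nu$ be a probability measure on $\bbr\cup\{\infty\}$ with $\Gamma*\nu=\nu$. Then $\nu$ has no atoms, and there is $\epsilon>0$ such that for every $F\in C_c^\infty(\bbr)$,
\[
\int e^{i\xi g}F(g)\,\nu(dg)=O\left(|\xi|^{-\epsilon}\right),\ |\xi|\to\infty\,.
\]
\end{fact}

\begin{lemma}\label{est.op}
For every $u>0$,
\begin{equation}\label{eq.entire}
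\sum_{k\ge0}\frac{u^k}{k!}\left\|(A+D)^k1\right\|_{L^2(\bP)}<\infty\,.
\end{equation}
Let $M$ be $A-aD$ with $|a|\le1$, or as in \eqref{eq.fam2}. Then $M$ is essentially self-adjoint in $L^2(\bP)$ on the span of $\{M^k\psi:\psi\in\cC,k\ge0\}$. A function $\varphi\in L^2(\bP)$ is in the $\lambda$-eigenspace of the closure if and only if $M\varphi=\lambda\varphi$ a.s. Finally, $\mu_N$ converges weakly in probability to the spectral measure $\mu$ of $M$ at $\psi_0(\tau)=r(t_\tau)$.
\end{lemma}

\begin{lemma}\label{est.sign}
Let $(a,b)\in\cU$. Let $X\subset\bbr$ contain a non-zero number, and suppose that
\[
a-\frac1{a+b+q_1+\cdots+q_k}\in X
\]
whenever $k\ge0$, $q_1,\ldots,q_k\in X$ and the denominator is non-zero. Then $X$ contains numbers of both signs, and $a$ is an accumulation point of $X$.
\end{lemma}

\begin{lemma}\label{est.supp}
For every non-empty open interval $I\subset J$ there is $\epsilon>0$ such that $P(\rank\Pi_I\ge\epsilon N)\to1$.
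\end{lemma}

\section{Proof of the main results}\label{sec:proof}
Theorem \ref{t.liouville} is proved first, and the other results are then deduced from it.

\subsection{Proof of Theorem \ref{t.liouville}}
Fix $(a,b)\in\cU\cup\{(\pm1,0)\}$ and a solution $\phi\in L^2(\bP)$ of \eqref{eq.eigen}. The proof has four steps.
\begin{enumerate}
\item When one side of an edge is fixed and the other is resampled, the two values of $\phi$ on the edge stay on a line. This is Lemma \ref{l.line}.
\item These lines satisfy a recursion, given in Lemma \ref{l.rec}. Some branches pin the value of $\phi$ at their parent.
\item The vertices which are not pinned do not percolate. This is the main step, and it is carried out in Lemmas \ref{l.easy}--\ref{l.key}.
\item The claims of the theorem are deduced from the third step.
\end{enumerate}

In the tree $\sigma*\tau$, let $o$ be the root of $\sigma$ and $y$ the root of $\tau$. Set
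\[
Z(\sigma,\tau)=\left(\phi(o),\phi(y)\right)\in\bbr^2\,.
\]
Let $\cO$ be the set of $\tau$ for which $Z(\cdot,\tau)$ is $\bP$-a.s.\ constant. Put $H=A-aD$, and let $H_\tau$ be the principal submatrix of $H(\sigma*\tau)$ indexed by $\tau$; it does not depend on $\sigma$. By \eqref{eq.entire}, for almost every $\tau$ the finitely supported vectors are entire vectors for $H_\tau$. Hence $H_\tau$ is essentially self-adjoint in $\ell^2(\tau)$, by Nelson's theorem \cite[Theorem X.39]{RS}.

\begin{lemma}\label{l.line}
There are positive numbers $\eta_n\to0$ such that, for almost every $\tau\notin\cO$,
\[
g_n(\tau)=(b+i\eta_n-H_\tau)^{-1}(y,y)
\]
converges to a limit $g(\tau)\in\bbr\cup\{\infty\}$, and $Z(\cdot,\tau)$ lies a.s.\ on a line of slope $g(\tau)$.
\end{lemma}

\begin{proof}
Let $\psi\in\cC$ and $z=b+i\eta$ with $\eta>0$. By \eqref{eq.entire}, the series $\Psi_u=\sum_k(-iu)^kH^k\psi/k!$ a.s.\ converges absolutely for all $u$ at every vertex, and it represents $e^{-iuH}\psi$. Since $\|\Psi_u\|_2=\|\psi\|_2$, the integral
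\[
\hat\psi=\eta\int_0^\infty e^{iuz}\Psi_u\,du=i\eta(z-H)^{-1}\psi
\]
also converges absolutely a.s. The operator $i\eta(z-H)^{-1}$ is a contraction of $L^2(\bP)$, and it fixes $\phi$ by Lemma \ref{est.op}. Therefore
\begin{equation}\label{eq.contr}
\|\hat\psi-\phi\|_2\le\|\psi-\phi\|_2\,,\text{ for every }\eta>0\,.
\end{equation}

Let $\sigma,\sigma',\tau$ be independent with law $\bP$. For a function $F$ of rooted trees and $x\in\tau\cup\{o\}$, let $\nabla F(x)$ be the value of $F(x)$ in $\sigma*\tau$ minus its value in $\sigma'*\tau$. On $\tau$ we have
\[
\nabla(HF)=H_\tau\nabla F+\nabla F(o)\,\delta_y\,.
\]
The restriction $w$ of $\nabla\psi$ to $\tau$ has finite support. By induction,
\[
\nabla(H^k\psi)(y)=(H_\tau^kw)(y)+\sum_{j=0}^{k-1}H_\tau^{k-1-j}(y,y)\,\nabla(H^j\psi)(o)\,.
\]
Summing the exponential series gives
\[
\nabla\Psi_u(y)=\left(e^{-iuH_\tau}w\right)(y)-i\int_0^ue^{-i(u-v)H_\tau}(y,y)\,\nabla\Psi_v(o)\,dv\,.
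\]
Multiply by $\eta e^{iuz}$ and integrate. With $G=(z-H_\tau)^{-1}$, the identity $\eta\|G\delta_y\|^2=|\Im G(y,y)|$ yields
\begin{equation}\label{eq.response}
\left|\nabla\hat\psi(y)-G(y,y)\nabla\hat\psi(o)\right|=\eta|(Gw)(y)|\le\sqrt{\eta\,|G(y,y)|}\,\|w\|\,.
\end{equation}

Now choose $\psi_n\in\cC$ with $\|\psi_n-\phi\|_2\le2^{-n}$, and let $w_n$ be the corresponding vectors. Then choose $\eta_n\to0$ so fast that $\sqrt{\eta_n}\|w_n\|\to0$ a.s. By \eqref{eq.contr}, $\hat\psi_n\to\phi$ a.s. Thus \eqref{eq.response} gives
\[
\nabla\phi(y)-g_n(\tau)\nabla\phi(o)=o\left(1+|g_n(\tau)|\right)\text{ a.s.}
\]
So, whenever $Z(\sigma,\tau)\neq Z(\sigma',\tau)$, the sequence $g_n(\tau)$ converges to the slope of the line through these two points. As $g_n(\tau)$ depends on neither $\sigma$ nor $\sigma'$, the lemma follows.
\end{proof}

Split the complement of $\cO$ into $\cV=\{g=\infty\}$ and $\cL=\{g\in\bbr\}$. For $\tau\in\cL$, the value $\phi(o)$ is not a.s.\ constant in $\sigma$, and there is a number $h(\tau)$ such that
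\begin{equation}\label{eq.line}
\phi(y)=g(\tau)\phi(o)+h(\tau)\text{ a.s.}
\end{equation}
Put $q(\tau)=a-g(\tau)$ for $\tau\in\cL$. For $\tau\notin\cL$, $\phi(o)$ is a.s.\ equal to a constant $c(\tau)$. Considering a root with two such branches, we see that $c(\tau)$ has a single value $c$ for almost all $\tau\notin\cL$. If $\bP(\cL)=1$, set $c=0$.

Call a vertex of a rooted tree \emph{open} if the subtrees rooted at its children all belong to $\cL$. Then, almost surely,
\begin{equation}\label{eq.pinned}
\phi(x)=c\text{ at every vertex }x\text{ which is not open.}
\end{equation}
If the root of $\tau$ is open, write $S(\tau)=\sum_iq(\tau_i)$ and $T(\tau)=\sum_ih(\tau_i)$.

\begin{lemma}\label{l.rec}
Parts (i) and (ii) below hold for almost every $\tau$.
\begin{enumerate}[(i)]
\item Let the root of $\tau$ be open. Then
\begin{equation}\label{eq.root}
(b+S)\phi(\tau)=T\,.
\end{equation}
If $\tau\in\cV$, then $a+b+S=0$. If $\tau\in\cL$, then $a+b+S\neq0$ and
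\begin{equation}\label{eq.rec}
g=\frac1{a+b+S}\,,\qquad h=gT\,.
\end{equation}
\item Let the root of $\tau$ not be open. Then $\tau\notin\cV$. If $\tau\in\cL$, then $(g,h)=(0,c)$ and $\tau$ has a branch in $\cV$.
\item If $(a,b)\neq(1,0)$, and either $\bP(\cO)>0$ or $\bP(\cV)=0$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting \eqref{eq.line} for each branch in \eqref{eq.eigen} gives \eqref{eq.root}. The same substitution at the vertex $y$ of $\sigma*\tau$ gives
\[
(a+b+S)\phi(y)=\phi(o)+T
\]
for almost every $\sigma$, from which the other claims follow.

(ii) Here $\phi(y)=c$ for almost every $\sigma$. This gives all the claims except the last. If no branch is in $\cV$, then the values of $\phi$ at the children of $y$ do not depend on $\sigma$ either. By \eqref{eq.eigen} at $y$, neither does $\phi(o)$, and so $\tau\in\cO$.

(iii) If $\bP(\cO)=\bP(\cV)=0$, then $c=0$ by definition. Let $\bP(\cO)>0$. Taking $\sigma\in\cO$ shows that the constant value of $Z(\cdot,\tau)$ is $(c,c)$ for almost every $\tau\in\cO$. At a root with $n$ branches, all in $\cO$, \eqref{eq.eigen} reads $nc=(an+b)c$. This holds for every $n\ge1$, and hence $c=0$.
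\end{proof}

Let $\pi(t)=\exp(-\Lambda_t(\cL^c))\in[e^{-\kappa_+},1]$ be the $\bP_t$-probability that the root is open, and define
\[
(Kv)(t)=\pi(t)\int_0^1\kappa(t,s)v(s)\,ds\,.
\]
The operator $K$ is compact and self-adjoint in $L^2(dt/\pi(t))$, and its kernel is bounded away from zero and infinity. Its largest eigenvalue $\varrho$ therefore has an eigenfunction bounded away from zero and infinity. Pairing with this eigenfunction shows that, for bounded $v\ge0$ with $\int v>0$ and a constant $\alpha>0$,
\begin{equation}\label{eq.test}
v\ge\alpha Kv\ \Longrightarrow\ \alpha\varrho\le1\,,\qquad v<Kv\ \Longrightarrow\ \varrho>1\,.
\end{equation}
The goal of the next three lemmas is to show that $\varrho\le1$.

\begin{lemma}\label{l.easy}
It holds that $\varrho\le1$ in each of the following cases: (i) $\bP(\cO)>0$; (ii) $(a,b)=(0,0)$; (iii) $(a,b)=(\pm1,0)$ and $\kappa_->1$. In case (iii), $\phi(x')=a\phi(x)$ a.s.\ for all adjacent $x,x'$.
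\end{lemma}

\begin{proof}
(i) By Lemma \ref{l.rec}(ii), a tree with one branch in $\cO$ and all others in $\cL$ belongs to $\cO$. Hence $v(t)=\bP_t(\cO)$ satisfies $v\ge Kv$.

(ii) We may assume that $\bP(\cO)=0$. Since trees are bipartite, $g_n=-i\zeta_n$ with $\zeta_n>0$, and the Schur complement formula gives
\[
1/\zeta_n(\tau)=\eta_n+\sum_j\zeta_n(\tau_j)\,.
\]
By Lemma \ref{l.line}, $\zeta_n\to0$ on $\cL$ and $\zeta_n\to\infty$ on $\cV$. Suppressing $n$, let $\xi=\min(\zeta_n,1)$ on $\cL$ and $\xi=\min(1/\zeta_n,1)$ on $\cV$. We claim that
\begin{equation}\label{eq.zero}
\xi(\tau)\ge\sum_i\xi(\tau_i)\Bigl(1-\eta_n-\sum_{j\neq i}\xi(\tau_j)\Bigr)_+\one\left(\tau_j\in\cL\text{ for all }j\neq i\right).
\end{equation}
If all branches are in $\cL$, then $\tau\in\cV$, and \eqref{eq.zero} follows from
\[
\xi(\tau)\ge\min\Bigl(1,\sum_i\xi(\tau_i)\Bigr)\ge\sum_i\xi(\tau_i)\prod_{j\neq i}\left(1-\xi(\tau_j)\right).
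\]
If exactly one branch $\tau_i$ is in $\cV$, then $\tau\in\cL$ and $\xi(\tau)\ge\xi(\tau_i)/(1+\eta_n+\sum_{j\neq i}\zeta_n(\tau_j))$, which again implies \eqref{eq.zero}. In the remaining case the right hand side of \eqref{eq.zero} is zero. By \eqref{eq.mecke}, the positive function $v(t)=\bE_t\xi$ satisfies
\[
v(t)\ge\left(\pi(t)-\eta_n-\kappa_+\bE\xi\right)\int_0^1\kappa(t,s)v(s)\,ds\,.
\]
Since $\bE\xi\to0$ as $n\to\infty$, \eqref{eq.test} gives $\varrho\le1$.

(iii) For real $\chi$ in the core of Lemma \ref{est.op}, mass transport gives
\[
-a\langle\chi,H\chi\rangle=\tfrac12\,\bE\sum_{x\sim o}\left(\chi(x)-a\chi(o)\right)^2.
\]
Approximating $\phi$ in the graph norm and using Fatou's lemma proves the last claim. Hence $g=a$ outside $\cO$. Let $C(\tau)$ be the effective conductance from $y$ to infinity in $\tau$. For finitely supported real $v$,
\[
-a\langle v,H_\tau v\rangle=v(y)^2+\sum_{\text{edges }xx'\text{ of }\tau}\left(v(x')-av(x)\right)^2\ge(1+C(\tau))\,v(y)^2\,.
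\]
It follows that $|g_n(\tau)|\le(1+C(\tau))^{-1}$. So almost every transient $\tau$ belongs to $\cO$. Our tree contains a Galton-Watson tree with Poisson$(\kappa_-)$ offspring, which is transient with positive probability \cite{LP}. Thus case (i) applies.
\end{proof}

The next lemma supplies the smoothness needed in the remaining case.

\begin{lemma}\label{l.smooth}
Suppose that $(a,b)\in\cU\setminus\{(0,0)\}$, $\bP(\cO)=0$ and $\varrho>1$. Then $q$ takes each sign with positive probability on $\cL$. Furthermore, there is a probability density $U\in L^2(\bP)$, vanishing outside $\cL$, such that for some $\epsilon>0$,
\[
\bE\left(Ue^{i\xi q}\right)=O\left(|\xi|^{-\epsilon}\right),\ |\xi|\to\infty\,.
\]
\end{lemma}

\begin{proof}
Let $X$ be the support of the law of $q$ on $\cL$. If $a+b\neq0$, then one-vertex trees lie in $\cL$, with $q=a-1/(a+b)\neq0$. If $a+b=0$, they lie in $\cV$, and trees having such a branch lie in $\cL$, with $q=a\neq0$. By Lemma \ref{l.rec}(i), $X$ satisfies the hypotheses of Lemma \ref{est.sign}. This proves the first claim.

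Since $\bP(\cO)=0$, Lemma \ref{l.rec} shows that if all branches of $\tau$ other than $\tau_i$ are in $\cL$, then
\begin{equation}\label{eq.mobius}
g(\tau)=\frac1{\beta-g(\tau_i)}\,,\text{ where }\beta=2a+b+\sum_{j\neq i}q(\tau_j)\,,
\end{equation}
as an identity in $\bbr\cup\{\infty\}$. This is the action on $g(\tau_i)$ of the matrix
\[
B(\beta)=\begin{pmatrix}0&1\\-1&\beta\end{pmatrix}\in{\rm SL}_2(\bbr)\,.
\]

We first construct a weight under which $\beta$ stays bounded along a ray. Let $\pi_R(t)$ be the $\bP_t$-probability that the root is open and $|S|\le R$. Define $K_R$ and $\varrho_R$ as $K$ and $\varrho$, with $\pi_R$ in place of $\pi$. As $R\to\infty$, $\pi_R\uparrow\pi$ and $\varrho_R\to\varrho$. Fix $R$ such that $\varrho_R>1$ and $(-R,R)$ contains a non-zero point of $X$. Let $w$ be a positive eigenfunction of $K_R$ for $\varrho_R$. Define a bounded operator on $L^2(\bP)$ by
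\[
(\mathcal SW)(\tau)=\varrho_R^{-1}\sum_iW(\tau_i)\,\one\Bigl(\tau_j\in\cL\text{ for all }j\neq i,\ \Bigl|\sum_{j\neq i}q(\tau_j)\Bigr|\le R\Bigr).
\]
Put $W_0(\tau)=w(t_\tau)$ and $W_n=\mathcal S^nW_0$. By \eqref{eq.mecke}, $\bE_tW_n=w(t)$ for all $n$. Expanding the square and dropping the indicators from the off-diagonal terms, we see that $v_n(t)=\bE_tW_n^2$ satisfies
\[
v_{n+1}\le\varrho_R^{-2}K_Rv_n+\kappa_+^2\|w\|_\infty^2\,.
\]
Thus $\|v_{n+1}/w\|_\infty\le\varrho_R^{-1}\|v_n/w\|_\infty+O(1)$, and $(W_n)$ is bounded in $L^2(\bP)$. A weak limit point $W$ of its Ces\`aro means satisfies
\[
W\ge0\,,\qquad\mathcal SW=W\,,\qquad\bE_tW=w(t)\text{ for a.e. }t\,.
\]

Let $\nu_t$ be the law of $g$ under $w(t)^{-1}W\,d\bP_t$. Let $\Gamma_t$ be the law of $B(2a+b+S)$ under $\bP_t$, given that the root is open and $|S|\le R$. The equation $W=\mathcal SW$, along with \eqref{eq.mecke} and \eqref{eq.mobius}, gives
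\[
\nu_t=\Gamma_t*\int_0^1p(t,s)\nu_s\,ds\,,\qquad p(t,s)=\frac{\pi_R(t)\kappa(t,s)w(s)}{\varrho_Rw(t)}\,.
\]
The Markov transition density $p$ is bounded below by some $p_0\in(0,1)$. Write $p=p_0+(1-p_0)\tilde p$, and let $(t_n)_{n\ge1}$ be the Markov chain with transition density $\tilde p$ and $t_1$ uniform. Iterating the above identity shows that $\nu=\int_0^1\nu_t\,dt$ satisfies
\[
\nu=\Gamma*\nu\,,\qquad\Gamma=\sum_{n\ge1}p_0(1-p_0)^{n-1}\,\E\left(\Gamma_{t_1}*\cdots*\Gamma_{t_n}\right).
\]
The measures $\Gamma_t$ are supported in one compact set, so $\Gamma$ satisfies the moment condition of Fact \ref{f.li}. Its support contains $B(\beta)$ and $B(\beta')$ for some $\beta\neq\beta'$. The matrices $B(\beta)^{-1}B(\beta')$ and $B(\beta')B(\beta)^{-1}$ are non-trivial unipotent matrices, upper and lower triangular respectively. They generate a Zariski dense subgroup, and hence Fact \ref{f.li} applies to $\nu$. Take $F\in C_c^\infty(\bbr)$ with $F\ge0$ and $\int F\,d\nu=1$. Then $U(\tau)=F(g(\tau))W(\tau)/w(t_\tau)$ has the required properties.
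\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{l.key}
If $(a,b)\in\cU$, then $\varrho\le1$.
\end{lemma}

\begin{proof}
Suppose that $\varrho>1$. By Lemma \ref{l.easy}, the hypotheses of Lemma \ref{l.smooth} hold. Let $\rho$ be the law of $q$ under $\bP(\cdot\mid\cL)$, and let $q_-<0<q_+$ be points of its support.

By the Fourier decay, the sum of $m$ independent copies of $q$ under $U\,d\bP$ has an integrable characteristic function for large $m$. It then has a bounded continuous density, positive on some open interval $I_0$. Replacing $m$ by a multiple, we may assume that $|I_0|>\max(q_+,-q_-)$. For $l\ge0$, take $m$ trees with law $U\,d\bP$ and $l$ trees with law $\bP(\cdot\mid\cL)$, all independent. Let $X_l$ and $Y_l$ be the sums of $q$ and of $h$ over these trees. Then $X_l$ has a continuous density $p_l$, which is positive on $I_0+lq_\pm$. Consequently,
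\begin{equation}\label{eq.cover}
\bigcup_{l\ge0}\{p_l>0\}=\bbr\,.
\end{equation}

Our first claim is that $h$ is a linear function of $q$. For $s\in\bbr$, let $l(s)$ be the least $l$ with $p_l(-b-s)>0$. Since $\E|X_{l(s)}+b+s|^{-1}=\infty$, there is at most one $u\in\bbr$ for which
\begin{equation}\label{eq.res}
\E\left|\frac{Y_{l(s)}+u}{X_{l(s)}+b+s}\right|<\infty\,.
\end{equation}
Denote this number by $\chi(s)$, and put $\chi(s)=0$ if there is none. The set of $(s,u)$ satisfying \eqref{eq.res} is Borel, so $\chi$ is Borel by the Lusin-Souslin theorem.

Fix $j\ge1$ and $l\ge0$. Attach to a root of uniform type the $m+l$ trees above and $j$ further independent trees $\tau_1,\ldots,\tau_j$ with law $\bP(\cdot\mid\cL)$. As $U\in L^2(\bP)$, the resulting tree has a square integrable density with respect to $\bP$. By the Cauchy-Schwarz inequality, $\phi$ is integrable under its law. In view of \eqref{eq.root}, this says that
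\[
\E\left|\frac{Y_l+\sum_{i\le j}h(\tau_i)}{X_l+b+\sum_{i\le j}q(\tau_i)}\right|<\infty\,.
\]
This holds for every $l$. Conditioning on $\tau_1,\ldots,\tau_j$, we obtain
\begin{equation}\label{eq.chi}
\sum_{i\le j}h(\tau_i)=\chi\Bigl(\sum_{i\le j}q(\tau_i)\Bigr)\text{ a.s.}\,,\ j\ge1\,.
\end{equation}
Put $\bar\rho=\sum_{j\ge1}2^{-j}\rho^{*j}$. By \eqref{eq.chi},
\begin{equation}\label{eq.cauchy}
\chi(s+s')=\chi(s)+\chi(s')\text{ for }\bar\rho\otimes\bar\rho\text{-a.e. }(s,s')\,.
\end{equation}
The law of each $X_l$ is absolutely continuous with respect to $\bar\rho$. By \eqref{eq.cover}, so is Lebesgue measure. Thus $\chi$ is measurable and additive for Lebesgue almost every pair. It follows that $\chi(s)=\alpha s$ Lebesgue a.e., for some $\alpha\in\bbr$; see \cite{dB}. Using \eqref{eq.cauchy} once more, with $s$ distributed as $\rho$ and $s'$ having a density, gives $\chi(s)=\alpha s$ for $\rho$-a.e.\ $s$. That is,
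\[
h=\alpha q\text{ a.s.\ on }\cL\,.
\]

Next we show that $\alpha=0$. For $\tau\in\cL$ with an open root, we have $T=\alpha S$, and \eqref{eq.rec} gives
\[
\alpha(a-g)=h=\alpha gS=\alpha\left(1-(a+b)g\right).
\]
On such trees $g$ is not a.s.\ constant, because $S$ is unbounded. So $\alpha\neq0$ would imply that $(a,b)=(1,0)$, which is not in $\cU$. Hence $h=0$ on $\cL$. Also $c=0$: this follows from Lemma \ref{l.rec}(ii) if $\bP(\cV)>0$, and from Lemma \ref{l.rec}(iii) otherwise.

By \eqref{eq.pinned} and \eqref{eq.root}, for almost all $\tau\in\cL$ and $\sigma$, we now have $\phi(\sigma*\tau)=0$ unless the root of $\sigma$ is open and $b+S(\sigma)+q(\tau)=0$. The latter event has positive probability in $\sigma$ for only countably many values of $q(\tau)$. Under $U\,d\bP$ the law of $q$ has no atoms. Therefore there is a subset of $\cL$ of positive measure on which $\phi(o)$ is a.s.\ constant in $\sigma$. This contradicts the definition of $\cL$.
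\end{proof}

\begin{proof}[Proof of Theorem \ref{t.liouville}]
In all the cases considered, $\varrho\le1$ by Lemmas \ref{l.easy} and \ref{l.key}.

(a) Let $v(t)$ be the $\bP_t$-probability that an infinite ray of open vertices starts at the root. Then
\[
v(t)\le\pi(t)\left(1-\exp\left(-\int_0^1\kappa(t,s)v(s)\,ds\right)\right).
\]
If $\int v>0$, then $v<Kv$, contrary to \eqref{eq.test}. So the open cluster of the root is a.s.\ finite, and the claim follows from \eqref{eq.pinned}.

(b) We first show that $\bP(\cV)=0$. Otherwise, take a typical $\tau\in\cV$. Its root $y$ is open, and the open cluster $C$ of $y$ is finite. Put $u(y)=1$, and $u(x')=g(\tau_{x'})u(x)$ for each child $x'$ of $x\in C$, where $\tau_{x'}$ is the subtree rooted at $x'$. By Lemma \ref{l.rec}(ii), $u(x')=0$ if $x'\notin C$. By Lemma \ref{l.rec}(i), $u$ is then a null vector of the principal submatrix of $b-H_\tau$ indexed by $C$. This would make $(a,b)$ exceptional.

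Hence $c=0$, by Lemma \ref{l.rec}(iii). The restriction of $\phi$ to a finite component of $\{\phi\neq0\}$ is a null vector of the corresponding principal submatrix of $aD+b-A$. So, by (a), $\phi$ vanishes on trees with at least two vertices.

(c) If $(a,b)=(1,0)$, then $\phi$ is constant on each tree by Lemma \ref{l.easy}. The proof of (a) shows that this constant is $c$ when the tree is infinite.

Let $(a,b)\neq(1,0)$. The positive eigenfunction $w$ of $K$ satisfies $\varrho w\ge\kappa_-\pi\int w$, and hence $\int\pi\le1/\kappa_-$. Trees in $\cV$ have an open root, so that $\Lambda_t(\cV)\le f_+/f_-$. By Lemma \ref{l.rec}(ii), a tree with no branch in $\cV$ belongs to $\cO$ unless its root is open. Therefore
\[
\bP(\cO)\ge e^{-f_+/f_-}-1/\kappa_->0\,,
\]
the last inequality holding because $\delta_d<1$. It follows that $c=0$ and that
\[
\pi(t)\le e^{-\kappa_-\bP(\cO)}\le\delta_d\,.
\]
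By \eqref{eq.pinned}, $\bP(\phi\neq0)\le\delta_d$.

Suppose that the root lies in an infinite $2$-component of $\{\phi\neq0\}$. Then there is a ray from the root each of whose edges has an open endpoint. Among its first $2n$ vertices, at least $n$ have all their branches off this path in $\cL$. By \eqref{eq.mecke}, the expected number of paths of $2n$ vertices with this property is at most $2^{2n}\kappa_+^{2n}\delta_d^n$. This tends to zero by Assumption E2., which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t.all}}
The convergence of $\mu_N$ is part of Lemma \ref{est.op}. Let $\varphi\in L^2(\bP)$ satisfy $M\varphi=\lambda\varphi$. In the case \eqref{eq.fam1}, $\phi=\varphi$ solves \eqref{eq.eigen} with $(a,b)=(\gamma,\lambda)$. In the case \eqref{eq.fam2}, $\phi=(D+\gamma)^{-1/2}\varphi\in L^2(\bP)$ solves it with $(a,b)=(\lambda,\gamma\lambda)$. In both cases $\lambda\in J$ implies that $(a,b)\in\cU$. This correspondence will be used in the rest of the paper.

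Let $\varphi$ be the projection of $\psi_0$ onto the $\lambda$-eigenspace, so that $\mu(\{\lambda\})=\|\varphi\|_2^2$. If $\lambda\in J\setminus\cE_M$, then $(a,b)$ is not exceptional, and $\varphi$ vanishes on trees with at least two vertices by Theorem \ref{t.liouville}(b). It vanishes on one-vertex trees because $0\in\cE_M$. Under Assumption E2., Theorem \ref{t.liouville}(c) gives, for all $\lambda\in J$,
\[
\|\varphi\|_2^2=\langle\varphi,\psi_0\rangle\le\|\varphi\|_2\|r\|_\infty\bP(\varphi\neq0)^{1/2}\le\|\varphi\|_2\|r\|_\infty\delta_d^{1/2}\,.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{t.main}}
The next lemma shows that the atoms of $\mu$ come from exactly degenerate eigenvalues of the finite graph, and not from eigenvalues close to them.

\begin{lemma}\label{l.exact}
Let Assumption E2.\ hold. Let $\lambda\in J$, or $\lambda\in\bar J$ if $M$ is classical. Then $\mu_N(\{\lambda\})\prob\mu(\{\lambda\})$. If $\mu(\{\lambda\})>0$, then $P(\rank\Pi_{\{\lambda\}}\ge\epsilon N)\to1$ for some $\epsilon>0$.
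\end{lemma}

\begin{proof}
Fix an integer $R$. For a vertex $x$ of any graph, let $\Theta_x$ be the orthogonal projection onto the space of $\lambda$-eigenvectors of $M$ supported in the ball of radius $R$ around $x$, provided that all degrees in this ball are at most $R$. Otherwise let $\Theta_x=0$. The matrix $Q_R=\sum_x\Theta_x$ is non-negative definite, and its absolute row sums are bounded by a constant $C_R$. It defines a bounded self-adjoint operator on $L^2(\bP)$ which maps $\cC$ into $\cC$.

Let $\mathcal F$ be the span of $\{Q_R\psi:R\ge1,\psi\in\cC\}$. If $(a,b)=(1,0)$, include in this span the trivial eigenfunction $\varphi_0$, which is $1$ for $A-D$ and the square root of the degree for $D^{-1/2}AD^{-1/2}$. Every $\chi\in\mathcal F$ satisfies $M\chi=\lambda\chi$ on every graph.

We claim that $\mathcal F$ is dense in the $\lambda$-eigenspace in $L^2(\bP)$. Let $\varphi$ be an eigenfunction orthogonal to $\mathcal F$. Then $Q_R\varphi=0$, and by mass transport,
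\[
0=\langle\varphi,Q_R\varphi\rangle=\bE\|\Theta_o\varphi\|^2\,,\ R\ge1\,.
\]
So a.s.\ $\varphi$ is orthogonal to all finitely supported $\lambda$-eigenvectors of the tree. If $(a,b)\neq(1,0)$, then by Theorem \ref{t.liouville}(c) the restriction of $\varphi$ to any $2$-component of its support is such an eigenvector. Hence $\varphi=0$. If $(a,b)=(1,0)$, then $\varphi$ vanishes on finite trees and is a constant multiple of $\varphi_0$ on infinite ones. Being orthogonal to $\varphi_0$, it is again zero. This proves the claim.

For non-zero $\chi\in\mathcal F$, the vector $\chi_N=(\chi(\bbg_N,i))_{i\le N}$ is in the range of $\Pi_{\{\lambda\}}$. By Fact \ref{f.local},
\[
\mu_N(\{\lambda\})\ge\frac{(e'\chi_N)^2}{\|\chi_N\|^2}\prob\frac{\langle\psi_0,\chi\rangle^2}{\|\chi\|_2^2}\,.
\]
The supremum of the limit over $\chi$ is $\mu(\{\lambda\})$. The matching upper bound follows from weak convergence.

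If $\mu(\{\lambda\})>0$, then $Q_R\neq0$ on $L^2(\bP)$ for some $R$; when $(a,b)=(1,0)$ this is seen from the tree with a single edge. Then
\[
N^{-1}\rank\Pi_{\{\lambda\}}\ge(C_RN)^{-1}\Tr Q_R(\bbg_N)\prob C_R^{-1}\,\bE\,Q_R(o,o)>0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $\delta>0$. If $M$ is classical, choose a compact interval $J_0\subset\bar J$ such that $P(\mu_N(J_0^c)\le\delta)\to1$. Otherwise, let $J_0$ be the given compact subinterval of $J$. Let $F$ be the finite set of points of $J_0$ with $\mu$-mass at least $\delta$.

By Lemma \ref{l.exact}, the restriction of $\mu_N$ to $F^c$ converges weakly in probability to that of $\mu$. The latter gives mass less than $\delta$ to each point of $J_0$. Hence there is $\eta>0$ such that, with probability tending to one, $\mu_N(I\setminus F)\le2\delta$ for all intervals $I\subset J_0$ of length at most $\eta$. By Lemmas \ref{l.exact} and \ref{est.supp}, with probability tending to one, every point of $F$ and every subinterval of $J_0$ of length $\eta$ carries more than $m_N$ eigenvalues.

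On these events, an interval $I$ with $\rank\Pi_I\le m_N$ misses $F$, and $I\cap J_0$ has length at most $\eta$. Thus $\mu_N(I\cap J_0)\le2\delta$. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.slow}}
Choose $d_0$ such that Assumption E2.\ holds for all $d\ge d_0$. Let $\alpha_N(d)$ be the probability, when $N\vep_N=d$, that
\[
\max_\lambda\mu_N(\{\lambda\})>\delta_d\|r\|_\infty^2+1/d\,.
\]
Theorem \ref{t.all}, with $M=A$ and $J=\bbr$, shows that $\alpha_N(d_N)\to0$ whenever $d_N\to d\ge d_0$. Thus $\alpha_N\to0$ uniformly on compact subsets of $[d_0,\infty)$, and hence on $[d_0,\omega_N]$ for some $\omega_N\to\infty$. A unit eigenvector $v$ with eigenvalue $\lambda$ satisfies $(e'v)^2\le\mu_N(\{\lambda\})$. Since $\delta_d\to0$ as $d\to\infty$, the proof is complete.\qed

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{est.op}]
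On a finite graph, $A+D=2DQ$, where $Q$ is the transition matrix of the lazy random walk $(X_j)$. The degrees $D_i$ form a stationary measure for this walk. So, by H\"older's inequality,
\[
\one'(A+D)^n\one=2^n\sum_iD_i\,\E_i\left(D_{X_1}\cdots D_{X_{n-1}}\right)\le2^n\sum_iD_i^n\,,\ n\ge1\,.
\]
With $n=2k$, Fact \ref{f.local} gives $\|(A+D)^k1\|_2\le2^k\|D_o^k\|_2$, where $D_o$ is the degree of the root. For every $s>0$ we have $D_o^k\le k!\,s^{-k}e^{sD_o}$ and $e^{sD_o}\in L^2(\bP)$. This proves \eqref{eq.entire}.

The entries of $M$ are bounded in absolute value by those of $A+D$. Hence the stated domain consists of entire vectors. It is dense and invariant, and $M$ is symmetric on it by mass transport. Nelson's theorem \cite[Theorem X.39]{RS} gives essential self-adjointness. For $\varphi\in L^2(\bP)$ and $\chi$ in this domain, $\bE[\varphi\,M\chi]=\bE[\chi\,M\varphi]$ by mass transport, the sums being absolutely convergent. So a pointwise solution of $M\varphi=\lambda\varphi$ is an eigenvector of the adjoint, which is the closure. Conversely, an eigenvector of the closure can be approximated in the graph norm, and passing to an a.s.\ convergent subsequence gives the pointwise equation.

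Finally, $e'M^ke\prob\langle\psi_0,M^k\psi_0\rangle$ for every $k$, by Fact \ref{f.local}. By \eqref{eq.entire}, $\mu$ is determined by its moments. The convergence of $\mu_N$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{est.sign}]
If $0\neq q\in X$, then the numbers $a-1/(a+b+kq)$ lie in $X$ for large $k$ and accumulate at $a$. The hypotheses are invariant under $(a,b,X)\mapsto(-a,-b,-X)$, so it remains to exclude $X\subset[0,\infty)$. In that case the above numbers increase to $a$. Hence $a>0$, and $X$ contains some $q'\in(0,a)$. Let $k\ge0$ be the least integer with $s=a+b+kq'>0$. If $k=0$, then $s<1/a$ because $a(a+b)<1$. If $k\ge1$, then $s\le q'<a\le1/a$. In both cases $a-1/s$ is a negative element of $X$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{est.supp}]
By Fact \ref{f.local}, each finite tree occurs as a component of $\bbg_N$ a linear number of times. So it suffices to find a finite tree $\tau$ such that $M(\tau)$ has an eigenvalue in $I$. Suppose that there is none. Fix $\lambda\in I\setminus\cE_M$, and let $(a,b)\in\cU$ be the corresponding non-exceptional pair. Then $\|(\lambda-M(\tau))^{-1}\|\le C$ for all finite trees, with $C$ independent of $\tau$.

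Define $q$ on finite rooted trees by the recursion
\[
q(\tau)=a-\frac1{a+b+S(\tau)}\,,\qquad S(\tau)=\sum_iq(\tau_i)\,.
\]
The denominators are Schur complements in principal submatrices of $aD+b-A$, and so they are non-zero. The set $X$ of values of $q$ contains $a-1/(a+b)\neq0$ and satisfies the hypotheses of Lemma \ref{est.sign}. A closed additive semigroup in $\bbr$ with elements of both signs is a group, and the one generated by $X$ is not discrete. Hence the values of $S$ are dense in $\bbr$. However, for every finite tree with at least two vertices, the Schur complement formula gives
\[
|b+S(\tau)|^{-1}=\left|(aD+b-A)^{-1}(o,o)\right|\le\left\|(\lambda-M(\tau))^{-1}\right\|\le C\,.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
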